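\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\newcommand{\beginpf}{\noindent{\bf Proof. }}

\begin{document}
\title[Rakhmanov's theorem on free groups]{Rakhmanov's theorem for positive definite functions on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

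\begin{abstract}
We show that the Verblunsky coefficients of a tempered positive definite function on a finitely generated free group tend to zero if the density of its absolutely continuous part has trivial kernel. This remains true for functions of finite zeroth-order entropy and fails for functions that are tempered modulo compact operators.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
\noindent Let $\Gamma$ be the free group on a set $S$ of $r \ge 1$ generators, and let $\phi$ be a positive definite function on $\Gamma$ with $\phi(e) = 1$. We write it in the form
$$
\phi(g) = \langle \pi(g) v, v\rangle, \qquad g \in \Gamma,
$$
where $\pi$ is a unitary representation of $\Gamma$ on a Hilbert space $H$ and $v$ is a cyclic unit vector. Put $v_g = \pi(g)v$. For a finite set $F \subset \Gamma$, let $H_F = \spn\{v_g : g \in F\}$, and let $\phi[F] = (\phi(g^{-1}g'))_{g,g' \in F}$ be the corresponding Gram matrix. We call $\phi$ nontrivial if the vectors $v_g$ are linearly independent. Denote $S^{\pm} = S \cup S^{-1}$ and $\Gamma_R = \{g \in \Gamma : |g| \le R\}$, where $|g|$ is the length of the reduced word $g$.

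A finite set $F \subset \Gamma$ is called grounded if it contains $e$ and is connected in the Cayley tree with edges $\{g, sg\}$, $s \in S$. An enumeration $g_0, g_1, \ldots$ of $\Gamma$ is grounded if so are all sets $E_n = \{g_0, \ldots, g_{n-1}\}$, $n \ge 1$. For a nontrivial $\phi$, a grounded set $F$, and $s \in S^{\pm}$, let
\begin{equation}\label{block}
C_s(F) : \; H_{sF} \ominus H_{F \cap sF} \to H_F \ominus H_{F \cap sF}
\end{equation}
be the orthogonal projection of the first space to the second one. Given a grounded enumeration and $n \ge 1$, take the first letter $s$ of $g_n$ and normalize the component of $v_{g_n}$ orthogonal to $H_{E_n \cap sE_n}$. The image $c_n$ of this unit vector under $C_s(E_n)$ is the $n$-th Verblunsky coefficient of $\phi$. Only its norm will matter for us:
\begin{equation}\label{verb}
1 - \|c_n\|^2 = \frac{\dist(v_{g_n}, H_{E_n})^2}{\dist(v_{g_n}, H_{E_n \cap sE_n})^2}.
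\end{equation}
Parameters of this type for positive definite functions on free groups were studied by Bakonyi and Timotin \cite{BT}, Burton and Juschenko \cite{BJ}, and Austin \cite{Au2}, whose terminology we use. For the parallel theory on free monoids, see \cite{CJ}, \cite{GK}.

Let $\lambda$ be the left regular representation on $\ell^2(\Gamma)$, and let $\M = \lambda(\Gamma)'$ be its commutant, with the trace $\tau(x) = \langle x\delta_e, \delta_e\rangle$. The function $\phi$ has the Lebesgue decomposition
\begin{equation}\label{leb}
\phi = \phi_{\ac} + \phi_{\sing}, \qquad \phi_{\ac}(g) = \langle \lambda(g) w^{1/2}\delta_e, w^{1/2}\delta_e\rangle,
\end{equation}
where $w$ is a nonnegative self-adjoint operator affiliated with $\M$, see Section \ref{s22}. We call $w$ the density of $\phi$. The function $\phi$ and the representation $\pi$ are called tempered if $\|\pi(q)\| \le \|\lambda(q)\|$ for all $q$ in the group algebra $\C[\Gamma]$.

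\medskip

For $r = 1$, every $\phi$ is tempered and is the Fourier transform of a probability measure $\mu = w\,dm + \mu_{\sing}$ on the unit circle. In this case $\|c_n\| = |\alpha_{n-1}|$, where $\alpha_n$ are the recurrence coefficients of the orthogonal polynomials of $\mu$. Two basic theorems relate the size of $\alpha_n$ to the size of $w$, see \cite{Si}. The first one is the Szeg\H{o} theorem, $\sum \log(1-|\alpha_n|^2) = \int \log w\,dm$. The second one, due to Rakhmanov \cite{Ra1}, \cite{Ra2}, says that $\alpha_n \to 0$ as soon as $w > 0$ almost everywhere. Other proofs of Rakhmanov's theorem were given by M\'at\'e, Nevai, and Totik \cite{MNT} and by Khrushchev \cite{Kh}. Van Assche \cite{VA} proved it for matrix measures. Denisov \cite{De} showed that its version for Jacobi matrices allows arbitrary discrete spectrum outside $[-2,2]$, and Remling \cite{Re} extended this result to general sets of absolutely continuous spectrum.

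The Szeg\H{o} theorem was recently carried over to free groups by Austin \cite{Au2}. For a nontrivial positive definite function $\psi$, put
\begin{equation}\label{ent}
h(\psi) = \lim_{R \to \infty}\Bigl(\sum_{s \in S}\log\det\psi[\Gamma_R \cup s\Gamma_R] - (2r-1)\log\det\psi[\Gamma_R]\Bigr),
\end{equation}
and define the zeroth-order entropy of $\phi$ by
\begin{equation}\label{zero}
h^0(\phi) = \lim_{t \to 0+} h(\one_e + t\phi),
\end{equation}
where $\one_e$ is the indicator of $e$. It is shown in \cite{Au2} that $h^0(\phi) \in [-\infty, 0]$, that $h^0(\phi) = 0$ precisely for tempered $\phi$, and that
\begin{equation}\label{sz}
\sum_{n \ge 1}\log(1 - \|c_n\|^2) = h(\phi) = \tau(\log w) + h^0(\phi).
\end{equation}
The quantity $-h^0$ is the rate function in the large deviations principle of \cite{Au2} for strong convergence of Haar random unitary matrices. In \eqref{sz} it plays the part of the eigenvalue term in sum rules for Jacobi matrices.

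\medskip

The question of Rakhmanov's theorem on free groups comes up in Section 13.3.1 of \cite{Au2}. As far as we know, for $r \ge 2$ nothing has been proved in this direction beyond the case where the sum in \eqref{sz} is finite. The classical proofs rely on functions of a spectral variable and on recurrence relations of a fixed size. For $r \ge 2$ there is no spectral variable, and the dimension of the spaces in \eqref{block} for $F = \Gamma_R$ grows exponentially with $R$. Nevertheless, the theorem holds, and even the whole operators \eqref{block} tend to zero in the Hilbert--Schmidt norm $\|\cdot\|_2$, without any normalization by the dimension. Denote
$$
\K(F) = \sum_{s \in S}\|C_s(F)\|_2^2.
$$
We say that sets $F_n$ exhaust $\Gamma$ if every $g \in \Gamma$ lies in $F_n$ for all large $n$.

\begin{Thm}\label{t1}
Let $\phi$ be a positive definite function on $\Gamma$ with $\phi(e) = 1$ whose density $w$ has trivial kernel. Assume that $\phi$ is tempered or, more generally, that $h^0(\phi) > -\infty$. Then $\phi$ is nontrivial and $\|c_n\| \to 0$ for every grounded enumeration of $\Gamma$. Moreover, $\K(F_n) \to 0$ for every sequence of grounded sets $F_n$ exhausting $\Gamma$.
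\end{Thm}

On the circle, Rakhmanov's theorem is often stated in terms of Toeplitz determinants or orthonormal polynomials. To get such statements for $\Gamma$, fix an order on $S^{\pm}$ and enumerate $\Gamma$ by length, ordering words of equal length lexicographically. This enumeration is grounded. Let $\{p_g\}_{g \in \Gamma}$ be the orthonormal basis of $H$ obtained from $\{v_g\}_{g \in \Gamma}$ by the Gram--Schmidt process in this order, and let $D_R = \det\phi[\Gamma_R]$.

\begin{Cor}\label{c1}
Let $\phi$ be as in Theorem \ref{t1}, and let $s \in S^{\pm}$. Then for the above enumeration we have
$$
\sum_{n:\,|g_n| = R}\|c_n\|^2 \to 0, \qquad \frac{D_{R+1}D_{R-1}^{2r-1}}{D_R^{2r}} \to 1, \qquad \sum_{|g| = R}\|\pi(s)p_g - p_{sg}\|^2 \to 0,
$$
as $R \to \infty$. In particular, the matrix of $\pi(s)$ in the basis $\{p_g\}$ is a compact perturbation of $\lambda(s)$.
\end{Cor}

Theorem \ref{t1} follows from an inequality that lies between the theorems of Szeg\H{o} and Rakhmanov. It bounds the total size of any $N$ layers of coefficients by the logarithmic integral truncated at height about $N$.

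\begin{Thm}\label{t2}
Let $\phi$ be a nontrivial positive definite function on $\Gamma$ with $\phi(e) = 1$ and density $w$. Let $F_1, \ldots, F_N$ be grounded sets such that $\Gamma_1 F_j \subset F_{j+1}$ for $1 \le j < N$. Then
\begin{equation}\label{main}
\frac{1}{2}\sum_{j=1}^{N}\K(F_j) \le \log 3 - h^0(\phi) - \tau\bigl(\log(w + 3^{-N})\bigr).
\end{equation}
\end{Thm}

The constants in \eqref{main} depend neither on $r$ nor on the sets $F_j$. This gives rates of decay outside the Szeg\H{o} class.

\begin{Cor}\label{c2}
Let $\phi$ be as in Theorem \ref{t1}, and assume that $\tau(|\log w|^p) < \infty$ for some $0 < p < 1$. Then $\sum_{R \ge 0}\K(\Gamma_R)^{1/p} < \infty$.
\end{Cor}

Temperedness corresponds to the assumption that a Jacobi matrix has no spectrum outside $[-2,2]$. In view of Denisov's theorem, one could hope that a bound on the essential norms $\|\pi(q)\|_{\rm ess}$ is enough for $\|c_n\| \to 0$. For $r \ge 2$ it is not, so the assumption on $h^0$ in Theorem \ref{t1} cannot be dropped or replaced by such a bound.

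\begin{Thm}\label{t3}
Let $r \ge 2$ and $0 < \eps < 1$. There is a positive definite function $\phi$ on $\Gamma$ such that $\phi(e) = 1$, $w \ge \eps/2$, $\|\pi(q)\|_{\rm ess} \le \|\lambda(q)\|$ for all $q \in \C[\Gamma]$, and for every grounded enumeration of $\Gamma$ we have $\|c_n\|^2 \ge 1 - \eps$ for infinitely many $n$.
\end{Thm}

The proof of Theorem \ref{t2} is variational. In Section \ref{s3} we extend the expression in \eqref{ent} to a functional on systems of finite rank operators on $H$, show that its infimum equals $h^0(\phi)$, and estimate it from below in terms of $w$. In Section \ref{s4} we test this estimate on an operator built from the projections onto $H_{F_j}$ and obtain Theorems \ref{t1}, \ref{t2} and their corollaries. Theorem \ref{t3} is proved in Section \ref{s5}. Section \ref{s2} contains preliminaries. Formula \eqref{sz} and random matrices are not used in the proofs.

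\section{Positive definite functions on free groups}\label{s2}
Here we record what we need about grounded sets, the Lebesgue decomposition, and Gram determinants. For a vector $x$, the symbol $xx^*$ stands for the operator $y \mapsto \langle y, x\rangle x$.

\subsection{Grounded sets and angles}\label{s21}
A grounded set $F$ spans a subtree of the Cayley tree. Its edges $\{g, sg\}$ with a given $s \in S$ correspond to the elements $sg \in F \cap sF$. A tree with $|F|$ vertices has $|F| - 1$ edges, so
\begin{equation}\label{euler}
\sum_{s \in S}|F \setminus sF| = (r-1)|F| + 1.
\end{equation}
Let $\phi$ be nontrivial and $s \in S^{\pm}$. Both spaces in \eqref{block} have dimension $d = |F \setminus sF|$. By the singular value decomposition, there are orthonormal bases $\{u_i\}_{i=1}^{d}$ of $H_F \ominus H_{F \cap sF}$ and $\{u'_i\}_{i=1}^{d}$ of $H_{sF} \ominus H_{F \cap sF}$ such that $\langle u'_i, u_k\rangle = \sigma_i\delta_{ik}$, where $\sigma_i$ are the singular values of $C_s(F)$. These $2d$ vectors are linearly independent. Hence $\sigma_i < 1$ and we have the orthogonal decomposition into planes
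\begin{equation}\label{planes}
H_{F \cup sF} \ominus H_{F \cap sF} = \bigoplus_{i=1}^{d}\spn\{u_i, u'_i\}.
\end{equation}
The operator $\pi(s^{-1})$ maps $H_{sF}$, $H_F$, $H_{F \cap sF}$ onto $H_F$, $H_{s^{-1}F}$, $H_{F \cap s^{-1}F}$, respectively. Therefore, $C_s(F)$ and $C_{s^{-1}}(F)$ have the same singular values. It follows that
\begin{equation}\label{cK}
\|C_s(F)\|_2^2 \le \K(F), \quad s \in S^{\pm}, \qquad \mbox{and} \qquad \|c_n\|^2 \le \K(E_n), \quad n \ge 1.
\end{equation}

\subsection{Lebesgue decomposition}\label{s22}
The following facts are standard, see Section 2 in \cite{Au1}. There is a unique decomposition $H = H_{\ac} \oplus H_{\sing}$ into invariant subspaces such that $\pi$ is contained in a multiple of $\lambda$ on $H_{\ac}$ and is disjoint from $\lambda$ on $H_{\sing}$. The components $v_{\ac}$, $v_{\sing}$ of $v$ define the functions $\phi_{\ac}$, $\phi_{\sing}$. The first one extends to a normal positive functional on $\lambda(\Gamma)''$, and the Radon--Nikodym theorem gives \eqref{leb}, with $\delta_e$ in the domain of $w^{1/2}$. The correspondence between $\phi_{\ac}$ and $w$ preserves order. Since $v_{\ac}$ is cyclic for $H_{\ac}$, we can identify $H_{\ac}$ with an invariant subspace of $\ell^2(\Gamma)$ in such a way that $\pi$ becomes $\lambda$ and $v_{\ac} = w^{1/2}\delta_e$.

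For a Borel function $f$ we write $\tau(f(w)) = \int f\,d\nu$, where $\nu$ is the spectral measure of $w$ corresponding to $\delta_e$. It is a probability measure on $[0, \infty)$ with $\int x\,d\nu(x) \le 1$. If $\ker w = \{0\}$, then $\nu(\{0\}) = 0$. In this case $\phi$ is nontrivial. Indeed, suppose that $\pi(q)v = 0$ for some $q \in \C[\Gamma]$. Then $\lambda(q)w^{1/2}\delta_e = 0$. Since $w$ is affiliated with $\M$, this means that $w^{1/2}\lambda(q)\delta_e = 0$, and so $q = 0$.

\subsection{Gram determinants}\label{s23}
For a nontrivial $\phi$, put $\ell(F) = \log\det\phi[F]$, $\ell(\varnothing) = 0$, and
$$
h_F = \ell(F) - \sum_{s \in S}\ell(F \cap sF), \qquad L_R = \log D_{R+1} - (2r-1)\log D_R.
$$
Relations of the following kind underlie the series expansions of $h(\phi)$ in \cite{Au2}. We need them only for Corollary \ref{c1} and prove them in the Appendix.

\begin{Lem}\label{l1}
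Let $\phi$ be nontrivial, and let $F \subset F'$ be grounded sets. Then
\begin{itemize}
\item[$(a)$] $h_{E_{n+1}} - h_{E_n} = \log(1 - \|c_n\|^2)$ for every grounded enumeration, and $h_{F'} \le h_F$;
\item[$(b)$] $h_{F \cup sF} - h_F = \log\det(1 - C_s(F)^*C_s(F))$ for every $s \in S^{\pm}$;
\item[$(c)$] $2h_{\Gamma_{R+1}} \le L_R \le 2h_{\Gamma_R}$ for every $R \ge 0$.
\end{itemize}
\end{Lem}

\section{Entropy of admissible systems}\label{s3}
Let $\pi$ be a unitary representation of $\Gamma$. A system $\bB = (B, \{B_s\}_{s \in S})$ of nonnegative finite rank operators on the space of $\pi$ will be called admissible for $\pi$ if
\begin{equation}\label{adm}
B_s \ge B, \qquad B_s \ge \pi(s)B\pi(s)^*, \qquad s \in S.
\end{equation}
Define its entropy $\Psi$ and the linearized entropy $\Phi$ by
\begin{align*}
\Psi(\bB) &= \sum_{s \in S}\log\det(1 + B_s) - (2r-1)\log\det(1 + B), \\
\Phi(\bB) &= \sum_{s \in S}\Tr B_s - (2r-1)\Tr B.
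\end{align*}
Operations on systems are performed termwise. A sum of admissible systems is admissible. If a map on nonnegative finite rank operators preserves order and commutes with conjugation by all $\pi(g)$, then it takes admissible systems to admissible ones. An example is $B \mapsto YBY^*$, where $Y$ commutes with $\pi$. A system on an invariant subspace is identified with its extension by zero.

\medskip

The first lemma is an operator form of \eqref{euler}. The operators $P_s$ in its proof are familiar from the theory of boundary realizations of tempered representations, see \cite{KS}.

\begin{Lem}\label{l2}
If $\bA$ is admissible for $\lambda$, then $\Phi(\bA) \ge \langle A\delta_e, \delta_e\rangle$. If $\bA$ is admissible for a tempered representation $\pi$, then $\Phi(\bA) \ge 0$.
\end{Lem}
\beginpf For $s \in S^{\pm}$, let $P_s$ be the projection in $\ell^2(\Gamma)$ onto the functions supported on the words that begin with $s$. The word $sg$ begins with $s$ if and only if $g$ does not begin with $s^{-1}$. Thus,
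$$
\lambda(s)^*P_s\lambda(s) = 1 - P_{s^{-1}}, \qquad \sum_{s \in S^{\pm}}P_s = 1 - \delta_e\delta_e^*.
$$
By \eqref{adm}, for $s \in S$ we have
$$
\Tr A_s = \Tr A_s(1 - P_s) + \Tr A_sP_s \ge \Tr A(1 - P_s) + \Tr A(1 - P_{s^{-1}}).
$$
Summation over $s \in S$ gives
\begin{equation}\label{lin}
\Phi(\bA) \ge \Tr A\Bigl(1 - \sum_{s \in S^{\pm}}P_s\Bigr),
\end{equation}
which is the first claim. If $\pi$ is tempered, then $\lambda(q) \mapsto \pi(q)$ defines a representation of the reduced $C^*$-algebra of $\Gamma$. By Arveson's theorem, it extends to a unital completely positive map $\Theta$ on all bounded operators on $\ell^2(\Gamma)$, and $\Theta(\lambda(g)^*X\lambda(g)) = \pi(g)^*\Theta(X)\pi(g)$ for every $X$, see Theorem 1.6.1 and Proposition 1.5.7 in \cite{BO}. The operators $\Theta(P_s)$ are nonnegative, their sum is at most $1$, and $\pi(s)^*\Theta(P_s)\pi(s) = 1 - \Theta(P_{s^{-1}})$. Hence the same computation proves \eqref{lin} with $\Theta(P_s)$ in place of $P_s$, and the right hand side is nonnegative. \qed

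\medskip

We now integrate this inequality along a path in the commutant.

\begin{Lem}\label{l3}
\begin{itemize}
\item[$(a)$] If $\bB$ is admissible for a tempered representation, then $\Psi(\bB) \ge 0$.
\item[$(b)$] Let $y$ be a nonnegative self-adjoint operator affiliated with $\M$ such that $\delta_e$ lies in the domain of $y^{1/2}$, and let $x = y^{1/2}\delta_e$. If $\bB$ is admissible for $\lambda$ and $B \ge xx^*$, then
$$
\Psi(\bB) \ge \tau(\log(1 + y)) - \log 2.
$$
\end{itemize}
\end{Lem}
\beginpf For bounded operators $B, Z \ge 0$, put
$$
T_Z(B) = B^{1/2}(1 + B^{1/2}ZB^{1/2})^{-1}B^{1/2}.
$$
If $B$ is invertible, then $T_Z(B) = (B^{-1} + Z)^{-1}$, which is monotone in $B$. Replacing $B$ by $B + \eps$ and letting $\eps \to 0$, we see that $T_Z$ preserves order on all nonnegative operators. It also preserves finite rank. If $Z$ commutes with the representation, then $T_Z$ commutes with conjugation by it.

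Let $Z_u \ge 0$ be a family of bounded operators commuting with the representation, continuously differentiable in norm, with derivative $\dot Z_u \ge 0$. Put $\Psi_u = \Psi(Z_u^{1/2}\bB Z_u^{1/2})$. For every $B \ge 0$ of finite rank,
$$
\frac{d}{du}\log\det(1 + Z_u^{1/2}BZ_u^{1/2}) = \frac{d}{du}\log\det(1 + B^{1/2}Z_uB^{1/2}) = \Tr \dot Z_u^{1/2}T_{Z_u}(B)\dot Z_u^{1/2}.
$$
Therefore,
\begin{equation}\label{der}
\frac{d}{du}\Psi_u = \Phi\bigl(\dot Z_u^{1/2}T_{Z_u}(\bB)\dot Z_u^{1/2}\bigr),
\end{equation}
and the system on the right is admissible. For $Z_u = u$, $0 \le u \le 1$, Lemma \ref{l2} gives $\Psi(\bB) = \Psi_1 \ge \Psi_0 = 0$. This proves $(a)$.

To prove $(b)$, take $Z_u = u(u + y)^{-1} \in \M$ for $u \ge 1$. Then $\dot Z_u = y(u+y)^{-2}$. We have $\Psi_1 \ge 0$ by $(a)$. As $u \to \infty$, the operators $Z_u$ tend to $1$ strongly, so $\Psi_u \to \Psi(\bB)$, the ranks being finite. Denote $m(u) = \tau(y(u+y)^{-1}) \in [0,1]$. Then
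$$
\langle \dot Z_u^{1/2}x, \delta_e\rangle = m(u), \qquad \langle Z_ux, x\rangle = um(u), \qquad T_{Z_u}(B) \ge T_{Z_u}(xx^*) = \frac{xx^*}{1 + um(u)}.
$$
From \eqref{der} and the first claim of Lemma \ref{l2} we obtain
$$
\frac{d}{du}\Psi_u \ge \frac{m(u)^2}{1 + um(u)} = \frac{m(u)}{u} - \frac{m(u)}{u(1 + um(u))} \ge \frac{m(u)}{u} - \frac{1}{u(1+u)}.
$$
It remains to integrate over $[1, \infty)$, using Tonelli's theorem and the identity $\int_{1}^{\infty}\frac{t\,du}{u(u+t)} = \log(1+t)$, $t \ge 0$. \qed

\medskip

From now on $\pi$ is again the representation associated with $\phi$. The monotonicity argument in the next proof adapts the one used by Bowen \cite{Bo} for the $f$-invariant.

\begin{Prop}\label{p1}
We have $h^0(\phi) = \inf\Psi(\bB)$, where the infimum is taken over all systems admissible for $\pi$. In particular, $h^0(\phi) = 0$ for tempered $\phi$.
\end{Prop}
\beginpf It suffices to show that for every $t > 0$,
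\begin{equation}\label{var}
\inf\Psi \le h(\one_e + t\phi) \le \inf\Psi + \log(1+t).
\end{equation}
For a finite set $F$, put $Q_F = t\sum_{g \in F}v_gv_g^*$. Then $\pi(g)Q_F\pi(g)^* = Q_{gF}$, so the system $\bQ_F = (Q_F, \{Q_{F \cup sF}\}_{s \in S})$ is admissible. Since $\det(1 + Q_F) = \det(\one_e + t\phi)[F]$, definition \eqref{ent} reads
\begin{equation}\label{hQ}
h(\one_e + t\phi) = \lim_{R \to \infty}\Psi(\bQ_{\Gamma_R}).
\end{equation}
This gives the left inequality in \eqref{var}.

Fix an admissible system $\bB$. We claim that for every grounded set $F$,
\begin{equation}\label{grow}
\Psi(\bB + \bQ_F) \le \Psi(\bB) + \log(1+t).
\end{equation}
For a finite rank operator $A \ge 0$ and a vector $x$, the increment
\begin{equation}\label{incr}
\log\det(1 + A + xx^*) - \log\det(1 + A) = \log\bigl(1 + \langle(1+A)^{-1}x, x\rangle\bigr)
\end{equation}
is nonnegative and does not increase when $A$ increases. Let us add a new point $g$ to a finite set $F$. Then $\log\det(1 + B + Q_F)$ grows by a number $\Delta \in [0, \log(1+t)]$. For $s \in S$, the set $F \cup sF$ acquires those of the points $g$, $sg$ that it did not contain. We have
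$$
B_s + Q_{F \cup sF} \ge B + Q_F, \qquad B_s + Q_{F \cup sF} \ge \pi(s)(B + Q_F)\pi(s)^*.
$$
Using \eqref{incr} with the first inequality for $g$ and with the second one for $sg$, we see that each acquired point increases $\log\det(1 + B_s + Q_{F \cup sF})$ by at most $\Delta$. The total number of acquired points over $s \in S$ is at most $2r$, so $\Psi(\bB + \bQ_F)$ grows by at most $\Delta$. If $g$ is adjacent to $F$, then $g \in sF$ or $sg \in F$ for some $s \in S$. In this case there are at most $2r - 1$ acquired points, and $\Psi(\bB + \bQ_F)$ does not grow. A grounded set is obtained from $\varnothing$ by adding $e$ and then adding adjacent points one at a time. This proves \eqref{grow}. For $\bB = 0$ it also shows that the sequence in \eqref{hQ} is nonincreasing.

Next, the operators $Z_F = (1 + Q_F)^{-1}$ decrease as $F$ increases. Hence they converge strongly to an operator $Z \ge 0$ along the net of finite subsets of $\Gamma$. Since $\pi(g)Z_F\pi(g)^* = Z_{gF}$, the operator $Z$ commutes with $\pi$. For every $A \ge 0$ of finite rank,
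$$
\frac{\det(1 + A + Q_F)}{\det(1 + Q_F)} = \det(1 + A^{1/2}Z_FA^{1/2}) \to \det(1 + Z^{1/2}AZ^{1/2}).
$$
Consequently,
\begin{equation}\label{limZ}
\lim_{R \to \infty}\bigl(\Psi(\bB + \bQ_{\Gamma_R}) - \Psi(\bQ_{\Gamma_R})\bigr) = \Psi(Z^{1/2}\bB Z^{1/2}).
\end{equation}
Let us check that this limit is nonnegative. The inequality $Z \le (1 + Q_F)^{-1}$ means that $\|(1 + Q_F)^{1/2}Z^{1/2}\| \le 1$. As $F$ is arbitrary, we get
$$
t\sum_{g \in \Gamma}|\langle Z^{1/2}x, v_g\rangle|^2 \le \|x\|^2, \qquad x \in H.
$$
Thus, $x \mapsto \{\langle Z^{1/2}x, v_g\rangle\}_{g \in \Gamma}$ is a bounded operator from $H$ to $\ell^2(\Gamma)$ intertwining $\pi$ and $\lambda$. Its kernel is $\ker Z$, because $v$ is cyclic. By the polar decomposition, the restriction of $\pi$ to $\overline{\ran Z}$ is equivalent to a subrepresentation of $\lambda$. The system $Z^{1/2}\bB Z^{1/2}$ is admissible for this restriction, so its entropy is nonnegative by Lemma \ref{l3}$(a)$.

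Now \eqref{hQ}, \eqref{grow}, and \eqref{limZ} give $h(\one_e + t\phi) \le \Psi(\bB) + \log(1+t)$, and \eqref{var} follows. The last assertion is a consequence of Lemma \ref{l3}$(a)$ and the equality $\Psi(0) = 0$. \qed

\begin{Prop}\label{p2}
Let $\bB$ be admissible for $\pi$, and let $B \ge t\,vv^*$ for some $t > 0$. Then
$$
\Psi(\bB) \ge h^0(\phi) + \tau(\log(1 + tw)) - \log 2.
$$
\end{Prop}
\beginpf Write a finite rank operator $A \ge 0$ as a block matrix $(A_{ik})_{i,k=1}^{2}$ with respect to the decomposition $H = H_{\ac} \oplus H_{\sing}$, and put
$$
A' = A_{11}, \qquad A'' = A_{22} - A_{21}(1 + A_{11})^{-1}A_{12}.
$$
The operator $1 + A''$ is a Schur complement of $1 + A$. Hence $\det(1 + A) = \det(1 + A')\det(1 + A'')$ and
$$
\langle(1 + A'')x, x\rangle = \min_{x' \in H_{\ac}}\langle(1 + A)(x' + x), x' + x\rangle, \qquad x \in H_{\sing}.
$$
The last formula shows that $A'' \ge 0$ and that the map $A \mapsto A''$ preserves order. The same is clear for $A \mapsto A'$. Both maps commute with conjugation by $\pi(g)$, since the subspaces $H_{\ac}$, $H_{\sing}$ are invariant. Thus, $\bB'$ and $\bB''$ are admissible, and
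$$
\Psi(\bB) = \Psi(\bB') + \Psi(\bB'').
$$
Proposition \ref{p1} gives $\Psi(\bB'') \ge h^0(\phi)$. Under the identification of Section \ref{s22}, the system $\bB'$ is admissible for $\lambda$, and $B' \ge xx^*$ for $x = (tw)^{1/2}\delta_e$. So $\Psi(\bB') \ge \tau(\log(1 + tw)) - \log 2$ by Lemma \ref{l3}$(b)$. \qed

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s4}
\noindent The coefficients of $\phi$ enter through the following fact about $2 \times 2$ matrices.

\begin{Lem}\label{l4}
Let $u$, $u'$ be unit vectors in $\C^2$ with $\langle u', u\rangle = \sigma \in [0,1)$. There is a matrix $M$ such that $M \ge 1 + 2uu^*$, $M \ge 1 + 2u'u'^*$, and $\log\det M \le 2\log 3 - \sigma^2/2$.
\end{Lem}
\beginpf Put $\rho = \sqrt{1 - \sigma^2}$. In the orthonormal basis obtained by normalizing $u + u'$ and $u - u'$, the two given operators have the matrices
$$
\begin{pmatrix}2 + \sigma & \pm\rho \\ \pm\rho & 2 - \sigma\end{pmatrix}.
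$$
In this basis, take
$$
M = \left(1 + \frac{\rho}{\sqrt{4 - \sigma^2}}\right)\begin{pmatrix}2 + \sigma & 0 \\ 0 & 2 - \sigma\end{pmatrix}.
$$
The difference between $M$ and either matrix has positive diagonal entries and zero determinant, so it is nonnegative. Finally,
$$
\det M = \bigl(\sqrt{4 - \sigma^2} + \sqrt{1 - \sigma^2}\bigr)^2 \le (3 - 3\sigma^2/4)^2 \le 9e^{-\sigma^2/2},
$$
as claimed. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.} Let $\Pi_j$ be the orthogonal projection onto $H_{F_j}$. These projections increase with $j$ and therefore commute. Put
$$
G = \prod_{j=1}^{N}(1 + 2\Pi_j), \qquad B = G - 1.
$$
The operator $B$ is nonnegative and has finite rank. Since $v \in H_{F_1}$, we have $Gv = 3^Nv$. Hence
\begin{equation}\label{G}
B \ge (3^N - 1)vv^*, \qquad \log\det G = \log 3 \cdot \sum_{j=1}^{N}|F_j|.
\end{equation}

Fix $s \in S$. We are going to construct an operator $G_s$ with small determinant that dominates both $G$ and $G' = \pi(s)G\pi(s)^*$. Note that $G' = \prod_j(1 + 2\Pi'_j)$, where $\Pi'_j$ is the projection onto $H_{sF_j}$. Consider the subspaces
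$$
W_j = H_{F_j \cup sF_j} \ominus H_{F_j \cap sF_j}, \qquad 1 \le j \le N.
$$
By assumption, $F_{j+1}$ contains $F_j$, $sF_j$, and $s^{-1}F_j$. This gives
$$
F_j \cup sF_j \subset F_{j+1} \cap sF_{j+1}, \qquad 1 \le j < N.
$$
It follows that the subspaces $W_j$ are mutually orthogonal, and that on $W_j$ we have $\Pi_k = \Pi'_k = 1$ for $k > j$ and $\Pi_k = \Pi'_k = 0$ for $k < j$. The operators $\Pi_j$, $\Pi'_j$ act on $W_j$ as the projections onto its subspaces $H_{F_j} \ominus H_{F_j \cap sF_j}$ and $H_{sF_j} \ominus H_{F_j \cap sF_j}$, and $\Pi_j = \Pi'_j$ on $W_j^{\perp}$. In particular, each $W_j$ reduces $G$ and $G'$, and $G = G'$ on $W_0 = (W_1 \oplus \ldots \oplus W_N)^{\perp}$.

Split $W_j$ into $|F_j \setminus sF_j|$ planes as in \eqref{planes}. Each plane $\spn\{u_i, u'_i\}$ reduces $G$ and $G'$, and on this plane
$$
G = 3^{N-j}(1 + 2u_iu_i^*), \qquad G' = 3^{N-j}(1 + 2u'_i{u'_i}^*).
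$$
Define $G_s = 3^{N-j}M$ there, with $M$ given by Lemma \ref{l4} for $u_i$, $u'_i$. On $W_0$ define $G_s = G$. Then $G_s \ge G$, $G_s \ge G'$, and $B_s = G_s - 1$ has finite rank. Since $\det(1 + 2u_iu_i^*) = 3$, each plane contributes at most $\log 3 - \sigma_i^2/2$ to $\log\det G_s - \log\det G$. Thus,
\begin{equation}\label{Gs}
\log\det G_s - \log\det G \le \sum_{j=1}^{N}\Bigl(|F_j \setminus sF_j|\log 3 - \tfrac{1}{2}\|C_s(F_j)\|_2^2\Bigr).
\end{equation}

We have obtained an admissible system $\bB = (B, \{B_s\}_{s \in S})$. Its entropy equals
$$
\Psi(\bB) = \sum_{s \in S}(\log\det G_s - \log\det G) - (r-1)\log\det G.
$$
Substitute \eqref{G} and \eqref{Gs} here. By \eqref{euler}, the terms proportional to $|F_j|$ cancel, and we get
\begin{equation}\label{up}
\Psi(\bB) \le N\log 3 - \frac{1}{2}\sum_{j=1}^{N}\K(F_j).
\end{equation}
On the other hand, $1 + (3^N - 1)x \ge \frac{2}{3}\cdot 3^N(x + 3^{-N})$ for $x \ge 0$. So Proposition \ref{p2} with $t = 3^N - 1$ yields
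\begin{equation}\label{low}
\Psi(\bB) \ge h^0(\phi) + N\log 3 + \tau\bigl(\log(w + 3^{-N})\bigr) - \log 3.
\end{equation}
Inequalities \eqref{up} and \eqref{low} give \eqref{main}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} The function $\phi$ is nontrivial by Section \ref{s22}. If it is tempered, then $h^0(\phi) = 0$ by Proposition \ref{p1}, so $h^0(\phi)$ is finite in any case. Put $\log^-x = \max(-\log x, 0)$. For $x > 0$ we have $-\log(x + 3^{-N}) \le \log 3 \cdot \min(\log^-x, N)$. Hence for any sets $F_1, \ldots, F_N$ as in Theorem \ref{t2},
\begin{equation}\label{trunc}
\sum_{j=1}^{N}\K(F_j) \le c + c\int_{(0,\infty)}\min(\log^-x, N)\,d\nu(x),
\end{equation}
where $c$ depends only on $h^0(\phi)$ and we used that $\nu(\{0\}) = 0$. By the dominated convergence theorem, the right hand side of \eqref{trunc} is $o(N)$ as $N \to \infty$.

Let grounded sets $F_n$ exhaust $\Gamma$, and suppose that $\K(F_n) \ge \eps > 0$ for infinitely many $n$. Among these indices we can choose $n_1 < n_2 < \ldots$ so that $\Gamma_1F_{n_j} \subset F_{n_{j+1}}$ for all $j$. Then \eqref{trunc} gives $\eps N \le o(N)$, a contradiction. Thus, $\K(F_n) \to 0$. Taking $F_n = E_n$ and using \eqref{cK}, we conclude that $\|c_n\| \to 0$. \qed

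\medskip

\noindent{\bf Proof of Corollary \ref{c1}.} Let $\eps_R$ be the supremum of $\K(F)$ over all grounded sets $F \supset \Gamma_R$. By Theorem \ref{t1}, $\eps_R \to 0$. Take $R$ so large that $\eps_R < 1$. Starting from $\Gamma_R$, apply the operation $F \mapsto F \cup sF$ once for each $s \in S^{\pm}$. All sets that appear are grounded, and the last one contains $\Gamma_{R+1}$. Since $\det(1 - C^*C) \ge 1 - \|C\|_2^2$ for a contraction $C$, assertions $(a)$, $(b)$ of Lemma \ref{l1} and \eqref{cK} give
$$
\sum_{n:\,|g_n| = R+1}\|c_n\|^2 \le h_{\Gamma_R} - h_{\Gamma_{R+1}} \le -2r\log(1 - \eps_R) \to 0.
$$
This is the first relation. By Lemma \ref{l1}$(c)$,
$$
0 \le \log\frac{D_R^{2r}}{D_{R+1}D_{R-1}^{2r-1}} = L_{R-1} - L_R \le 2(h_{\Gamma_{R-1}} - h_{\Gamma_{R+1}}) \to 0,
$$
which is the second one. Let $\rho_g$ be the distance from $v_g$ to the span of the preceding vectors, so that $\prod_{|g| = R}\rho_g^2 = D_R/D_{R-1}$. Suppose that $|sg| = |g| + 1$. If $g'$ precedes $g$, then $sg'$ precedes $sg$. Hence $\pi(s)p_g - \rho_g^{-1}v_{sg}$ is orthogonal to $p_{sg}$, and $\langle\pi(s)p_g, p_{sg}\rangle = \rho_{sg}/\rho_g$. It follows that
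$$
\|\pi(s)p_g - p_{sg}\|^2 = 2 - 2\rho_{sg}/\rho_g \le \log\rho_g^2 - \log\rho_{sg}^2.
$$
Sum this over all pairs $(s, g)$ with $s \in S^{\pm}$, $|g| = R \ge 1$, $|sg| = R+1$. Every word of length $R$ occurs $2r-1$ times as $g$, and every word of length $R+1$ occurs once as $sg$. So the sum does not exceed $L_{R-1} - L_R$ and tends to zero. The pairs with $|sg| = |g| - 1$ reduce to this case, because $\|\pi(s)p_g - p_{sg}\| = \|\pi(s^{-1})p_{sg} - p_g\|$. This proves the third relation.

Finally, $\pi(s^{\pm 1})H_{\Gamma_R} \subset H_{\Gamma_{R+1}}$, so the matrix of $\pi(s)$ in the basis $\{p_g\}$ is block tridiagonal with respect to the partition of $\Gamma$ into spheres. The same is true for $\lambda(s)$. The blocks of the difference tend to zero in norm, hence the difference is compact. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{c2}.} The numbers $\K(\Gamma_R)$ tend to zero. Let $a_1 \ge a_2 \ge \ldots$ be their nonincreasing rearrangement. Any $N$ distinct balls, taken in increasing order, satisfy the assumption of Theorem \ref{t2}. Therefore, $Na_N$ does not exceed the right hand side of \eqref{trunc}. For $0 < p < 1$ and $t \ge 0$ we have $\sum_{N \ge 1}N^{p-2}\min(t, N) \le c_pt^p$. It follows that
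$$
A = \sum_{N \ge 1}N^{p-1}a_N \le c\sum_{N \ge 1}N^{p-2} + c\,c_p\,\tau(|\log w|^p) < \infty.
$$
By monotonicity, $N^pa_N \le A$. Hence $a_N^{1/p} \le A^{1/p - 1}N^{p-1}a_N$, and $\sum a_N^{1/p} \le A^{1/p}$. \qed

\section{Schreier graphs and proof of Theorem \ref{t3}}\label{s5}
Fix two generators $a \ne b$ in $S$. Take a ray $x_0, x_1, \ldots$ whose edges $x_j \to x_{j+1}$ are labelled by $b$. For each $j \ge 1$, attach at $x_j$ a directed cycle of length $n_j = 2^j$ with edges labelled by $a$. Then attach trees so that every vertex has exactly one incoming and one outgoing edge with each label $s \in S$. Denote the resulting connected graph by $X$. It has no cycles other than the attached ones. The group $\Gamma$ acts on its vertices, $sx$ being the end of the edge with label $s$ that starts at $x$, and $g \mapsto gx_0$ is a covering map from the Cayley tree onto $X$. Let $\Lambda$ be the stabilizer of $x_0$, and let $\pi_X$ be the permutation representation on $\ell^2(X)$. The next lemma is proved by the gradual exchange technique of Berg \cite{Be}.

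\begin{Lem}\label{l5}
We have $\|\pi_X(q)\|_{\rm ess} \le \|\lambda(q)\|$ for all $q \in \C[\Gamma]$.
\end{Lem}
\beginpf Deleting from each cycle the edge that ends at $x_j$, we get a spanning tree of $X$. Define $\gamma : X \to \Gamma$ by $\gamma(x_0) = e$ and $\gamma(sx) = s\gamma(x)$ along the edges of this tree. Then $\gamma(x)x_0 = x$. For $1 \le i < n_j$, let $X_{j,i}$ consist of the vertex $a^ix_j$ and the trees attached to it. These sets are disjoint. Put $z_j = b^{-j}a^{-n_j}b^j \in \Lambda \setminus \{e\}$. Choose a smooth path $(\xi, \eta) : [0,1] \to \R^2$ on the unit circle from $(1,0)$ to $(0,1)$, and define
$$
V\delta_x = \xi(i/n_j)\,\delta_{\gamma(x)} + \eta(i/n_j)\,\delta_{\gamma(x)z_j}, \qquad x \in X_{j,i},
$$
and $V\delta_x = \delta_{\gamma(x)}$ for all other $x$. The unit vector $V\delta_x$ is supported on $\{g : gx_0 = x\}$. Hence $V$ extends to an isometry from $\ell^2(X)$ to $\ell^2(\Gamma)$.

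An edge $x \to sx$, $s \in S$, that does not lie on a cycle belongs to the spanning tree. Its ends either lie in the same set $X_{j,i}$ or both lie outside all these sets. For such an edge, $\lambda(s)V\delta_x = V\delta_{sx}$. On the $j$-th cycle we have
$$
V\delta_{a^ix_j} = \xi(i/n_j)\,\delta_{a^ib^j} + \eta(i/n_j)\,\delta_{a^{i - n_j}b^j}, \qquad 0 \le i \le n_j,
$$
since for $i = 0$ and $i = n_j$ both sides equal $\delta_{b^j}$. So for each of the $n_j$ edges of this cycle, $\|\lambda(a)V\delta_x - V\delta_{ax}\| \le c/n_j$, where $c$ is the Lipschitz constant of the path. As $\sum 1/n_j < \infty$, the operators $\lambda(s)V - V\pi_X(s)$, $s \in S$, are Hilbert--Schmidt. Then $\lambda(q)V - V\pi_X(q)$ is compact for every $q \in \C[\Gamma]$, and so is $V^*\lambda(q)V - \pi_X(q)$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{t3}.} Put $t = 2/\eps - 1$ and
$$
\phi = \frac{\one_e + t\one_{\Lambda}}{1 + t}.
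$$
The corresponding representation $\pi$ is the restriction of $\lambda \oplus \pi_X$ to the cyclic subspace of $v = (1+t)^{-1/2}(\delta_e \oplus \sqrt{t}\,\delta_{x_0})$. The bound on essential norms follows from Lemma \ref{l5}. The absolutely continuous subspace of $\lambda \oplus \pi_X$ contains the first summand, so $\phi_{\ac} - \one_e/(1+t)$ is positive definite and $w \ge 1/(1+t) = \eps/2$.

For a finite set $F$, the matrix $(1+t)\phi[F]$ is block diagonal, with blocks indexed by the fibers of the map $g \mapsto gx_0$. A block of size $m$ is the identity plus $t$ times the matrix of ones, and its determinant is $1 + tm$. Hence for $g \notin F$,
\begin{equation}\label{dist}
(1+t)\dist(v_g, H_F)^2 = 1 + \frac{t}{1 + tm}, \qquad m = |\{g' \in F : g'x_0 = gx_0\}|.
\end{equation}

Fix a grounded enumeration and $j \ge 1$. The images in $X$ of the subtrees spanned by $E_n$ exhaust the edges of $X$, and at most one edge is added at each step. Let $n$ be the least index such that the image of the subtree $E_{n+1}$ contains all edges of the $j$-th cycle, and let $s$ be the first letter of $g_n$. The image of the new edge $\{s^{-1}g_n, g_n\}$ lies on this cycle and is not the image of an edge of $E_n$. It follows that no $g' \in E_n \cap sE_n$ satisfies $g'x_0 = g_nx_0$: otherwise the edge $\{s^{-1}g', g'\}$ of $E_n$ would have the same image. On the other hand, the vertex $g_nx_0$ belongs to one more edge of the cycle, and that edge is the image of an edge of $E_n$. So $g'x_0 = g_nx_0$ for some $g' \in E_n$. Thus, in \eqref{dist} with $g = g_n$ we have $m = 0$ for $F = E_n \cap sE_n$ and $m \ge 1$ for $F = E_n$. By \eqref{verb},
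$$
1 - \|c_n\|^2 \le \frac{2}{1+t} = \eps.
$$
The cycles have no common edges, so different $j$ give different $n$. \qed

\medskip

The assumption $\ker w = \{0\}$ in Theorem \ref{t1} cannot be dropped either. Let $\mu$ be the normalized Lebesgue measure on a proper closed arc of the circle. Its coefficients $\alpha_k$ do not tend to zero, since otherwise the support of $\mu$ would be the whole circle, see \cite{Si}. Define $\phi(a^k) = \int z^k\,d\mu$ for a generator $a$, and $\phi = 0$ off the subgroup $\langle a\rangle$. This is a matrix coefficient of $\lambda$, hence a tempered function. The vectors $v_g$ from different cosets $g\langle a\rangle$ are orthogonal. So along the indices $n$ with $g_n \in \langle a\rangle$, the norms $\|c_n\|$ run through the sequence $|\alpha_0|, |\alpha_1|, \ldots$

\section{Appendix}
\noindent{\bf Proof of Lemma \ref{l1}.} We have $\ell(gF) = \ell(F)$ for all $g \in \Gamma$. In particular, $\ell(F \cap sF) = \ell(F \cap s^{-1}F)$, and
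\begin{equation}\label{sym}
2h_F = 2\ell(F) - \sum_{s \in S^{\pm}}\ell(F \cap sF).
\end{equation}
If $Y$ is disjoint from $F$, then $\ell(F \cup Y) - \ell(F)$ is the logarithm of the Gram determinant of the components of $v_g$, $g \in Y$, orthogonal to $H_F$. This quantity does not increase with $F$, that is, $\ell$ is submodular.

Let $F$ be grounded, $s \in S^{\pm}$, and $Y \subset sF \setminus F$. The set $\tilde F = F \cup Y$ is grounded. Its subtree has exactly $|Y|$ new edges, namely $\{s^{-1}g, g\}$, $g \in Y$. Hence $\tilde F \cap s\tilde F = (F \cap sF) \cup Y$, and $\tilde F \cap s'\tilde F = F \cap s'F$ for the letters $s' \ne s^{\pm 1}$. It follows that
\begin{equation}\label{step}
h_{F \cup Y} - h_F = \bigl(\ell(F \cup Y) - \ell(F)\bigr) - \bigl(\ell((F \cap sF) \cup Y) - \ell(F \cap sF)\bigr).
\end{equation}
For $F = E_n$ and $Y = \{g_n\}$, this is the formula in $(a)$, see \eqref{verb}. Any two grounded sets $F \subset F'$ are initial segments of one grounded enumeration, so $h_{F'} \le h_F$.

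Now take $Y = sF \setminus F$. The components of $v_g$, $g \in Y$, orthogonal to $H_{F \cap sF}$ form a basis of $H_{sF} \ominus H_{F \cap sF}$. For $x$ in this space, the component of $x$ orthogonal to $H_F$ has squared norm $\|x\|^2 - \|C_s(F)x\|^2$. So the ratio of the two Gram determinants in \eqref{step} is $\det(1 - C_s(F)^*C_s(F))$, which proves $(b)$.

For $s \in S^{\pm}$, let $Y_s$ be the set of words of length $R+1$ beginning with $s$. Then
$$
\Gamma_R \cup Y_s = \Gamma_R \cup s\Gamma_R = \Gamma_{R+1} \cap s\Gamma_{R+1}.
$$
Put $\Sigma = \sum_{s \in S^{\pm}}\ell(\Gamma_R \cup Y_s)$. The sets $Y_s$ form a partition of $\Gamma_{R+1} \setminus \Gamma_R$, so submodularity gives
\begin{equation}\label{sub}
\Sigma \ge \ell(\Gamma_{R+1}) + (2r-1)\ell(\Gamma_R).
\end{equation}
By \eqref{sym} and \eqref{sub}, $2h_{\Gamma_{R+1}} = 2\ell(\Gamma_{R+1}) - \Sigma \le L_R$. Submodularity also gives $\ell(\Gamma_R \cup s\Gamma_R) \le 2\ell(\Gamma_R) - \ell(\Gamma_R \cap s\Gamma_R)$. Summing over $s \in S^{\pm}$ and using \eqref{sym}, we get $\Sigma \le (4r-2)\ell(\Gamma_R) + 2h_{\Gamma_R}$. Together with \eqref{sub}, this shows that $L_R \le 2h_{\Gamma_R}$ and proves $(c)$. \qed

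\end{document}
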